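\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Pos}{{\mathcal P}}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Linear systems of $\PP^3$ with nine base points]{On linear systems of $\PP^3$ with nine base points, five of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

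\keywords{Fat points, degeneration techniques, Laface-Ugaglia Conjecture, SHGH Conjecture, quadric surface, Bertini involution}
\subjclass[2020]{Primary: 14C20. Secondary: 14J70, 14J26}

\begin{abstract}
We prove the Laface-Ugaglia Conjecture, with an explicit dimension formula, for linear systems of $\PP^3$ of degree $2m+1$ with nine general points, four of multiplicity $m$ or $m+1$ and five of arbitrary multiplicity, and for a similar family of even degree. We deduce this from a proof of the Segre-Harbourne-Gimigliano-Hirschowitz Conjecture for seven-parameter families of plane systems with ten points. There is no bound on the multiplicities and no assumption on the virtual dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\LL=\LL_{n,d}(m_1,\dots,m_s)$ be the space of complex forms of degree $d$ on $\PP^n$ vanishing to orders at least $m_1,\dots,m_s$ at $s$ general points. Its dimension is at least the virtual dimension
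\[
\vdim(\LL)=\binom{n+d}{n}-\sum_{i=1}^s\binom{n+m_i-1}{n},
\]
and $\LL$ is \emph{special} if $\dim(\LL)>\max(\vdim(\LL),0)$.

For $n=2$, the Segre-Harbourne-Gimigliano-Hirschowitz (SHGH) Conjecture predicts that every special system has a multiple $(-1)$-curve in its base locus. This is classical for $s\le9$. For more points it is known when the multiplicities are at most $11$ \cite{DJ}, or equal and at most $42$ \cite{Du}; see also \cite{CM10,Pe} for ten points of equal multiplicity. Nagata's Conjecture was recently proved \cite{OAI} (see \cite{Br,It} for other surfaces), and further nef classes of square zero are constructed in \cite{CMR,DR,LU26}. These last results are asymptotic. They do not by themselves decide whether a system of positive self-intersection and non-positive virtual dimension is empty.

For $n=3$, Laface and Ugaglia \cite{LU06,LU12} conjectured that the speciality of a Cremona reduced system comes only from lines through two of the points and quadrics through nine of them. This holds for $s\le8$ \cite{DVL}, and for multiplicities at most $5$ \cite{BBCS}. For nine points, Brambilla, Dumitrescu and Postinghel \cite{BDP} proved it for multiplicities at most $8$ and for the two families $\LL_{3,2m}(m^8,a)$ and $\LL_{3,2m+1}(m^9)$. The difficulty lies in the restriction to the quadric, which is equivalent to a plane system with ten points, the first open case of the SHGH Conjecture.

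In this paper we prove both conjectures under a condition that involves only four of the points. We say that $m_1,\dots,m_9$ satisfy $(*_d)$ if
\begin{equation}\tag{$*_d$}
\sum_{i\in I}(2m_i-d)^2=4\qquad\text{for some set $I$ of four indices.}
\end{equation}
If $d=2m+1$, this says that four of the multiplicities belong to $\{m,m+1\}$. If $d=2m$, it says that three of them equal $m$ and a fourth equals $m\pm1$. The other five are arbitrary. Our main results are the following.
\begin{itemize}
\item The SHGH Conjecture holds for $\LL_{2,d}(m_0,m_1,\dots,m_9)$ whenever $m_1,\dots,m_9$ satisfy $(*_{d-m_0})$ (Theorem \ref{thm:quadric} and Corollary \ref{cor:plane}).
\item The Laface-Ugaglia Conjecture holds for $\LL_{3,d}(m_1,\dots,m_9)$ whenever $(*_d)$ holds, and the contribution of the quadric to the speciality is given by an explicit formula (Theorem \ref{thm:LU}).
\end{itemize}
In particular, the classification of $\LL_{3,2m+1}(m^9)$ in \cite{BDP} extends to the Cremona reduced systems $\LL_{3,2m+1}(m^4,a_1,\dots,a_5)$. We do not prove either conjecture in full. No computer calculation is used.

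The proof has two steps. First we construct a special blow-up of the quadric, containing a chain of rational curves with self-intersections $-2,-3,-2$, on which a round cone of classes orthogonal to the canonical class is nef. This surface is not anticanonical, so Harbourne's theory does not apply to it. We control its curves by following a degeneration through arbitrarily long sequences of Bertini involutions. Then we specialize the general points to this surface. The $(-3)$-curve splits off a certain number of times, and under condition $(*_d)$ our lower bound for this number is half an odd integer. Rounding it up gives a residual system with exactly the virtual dimension of the original one, to which Kawamata-Viehweg vanishing applies.

Several ingredients come from earlier work. Specializing to a negative curve and reflecting in its class is the method of Petrakiev \cite{Pe} and of Dionne and Roth \cite{DR}. The closest precedent for our first step is due to Laface and Ugaglia \cite{LU26}, who prove that one irrational class is nef on a surface with a $(-4)$-curve by showing that an infinite sequence of de Jonqui\`eres maps never degenerates. We also use the well-known collision of four points, see \cite{CM05}, and the restriction to the quadric as in \cite{BDP,DVL,LU12}.

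Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:special} we construct the special surface. Section \ref{sec:quadric} contains the results on the quadric and on the plane, and Section \ref{sec:LU} those on $\PP^3$.

\section{Preliminaries}\label{sec:prelim}

Dimensions of linear systems are always vector space dimensions.

\subsection{Linear systems on $\PP^1\times\PP^1$}
Let $X$ be the blow-up of $\PP^1\times\PP^1$, with coordinates $(x,y)$, at distinct points $p_1,\dots,p_9$. Let $f$ and $g$ be the classes of the lines $x=\mathrm{const}$ and $y=\mathrm{const}$, let $E_i$ be the exceptional classes, and let $K=-2f-2g+\sum E_i$, so that $K^2=-1$. For $D=d_1f+d_2g-\sum m_iE_i$ we have
\[
\chi(D)=1+\frac{D^2-K\cdot D}{2}=(d_1+1)(d_2+1)-\sum\binom{m_i+1}{2}.
\]
The surface $X$ is also the blow-up of the plane at ten points, and $D$ corresponds to
\begin{equation}\label{eq:plane}
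\LL_{2,d_1+d_2-m_1}(d_1-m_1,d_2-m_1,m_2,\dots,m_9).
\end{equation}
We write $\Pos=\{v\in\Pic(X)_\RR: v^2\ge0,\ v\cdot(f+g)\ge0\}$ for the closed positive cone. All projections are orthogonal. If $C$ is an irreducible curve and $e=K\cdot C$, the projection of $C$ to $K^\perp$ is $C+eK$, and adjunction gives
\begin{equation}\label{eq:adj}
(C+eK)^2=e(e-1)+2p_a(C)-2.
\end{equation}
This number is non-negative unless $e\in\{0,1\}$ and $p_a(C)=0$, in which case it is $-2$.

\subsection{Cremona transformations}\label{ss:cremona}
Suppose that the points are very general. Then $h^0(D)$ and the set of $(-1)$-curves are invariant under the Weyl group. This group contains the permutations of the $E_i$ and the reflections in the classes
\[
f-E_i-E_j,\qquad g-E_i-E_j,\qquad f+g-E_i-E_j-E_k-E_l.
\]
We use the following consequence of Harbourne's theorem on points of a plane cubic \cite{Ha}.

\begin{theorem}\label{thm:harb}
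Let the points be very general, and let $D$ be an effective class with $K\cdot D<0$ and $D\cdot E\ge0$ for every $(-1)$-curve $E$. Then $h^0(D)=\chi(D)$.
\end{theorem}

\subsection{A hyperbolic lattice}\label{ss:lattice}
Set
\begin{gather*}
A_1=f-E_6-E_7,\qquad A_2=f-E_8-E_9,\qquad \Gamma=g-E_1-E_2-E_3,\\
\alpha_0=\Gamma+K+\tfrac12(A_1+A_2),\qquad \delta=\tfrac12(E_6-E_7-E_8+E_9).
\end{gather*}
Let $\Lambda\subset\Pic(X)$ be the lattice orthogonal to $K,A_1,A_2$. It has signature $(1,7)$ and contains $2\alpha_0$ and $2\delta$. We have $\alpha_0^2=\delta^2=-1$, $\alpha_0\cdot\delta=0$, and $v\cdot\alpha_0=v\cdot\Gamma\in\ZZ$ for $v\in\Lambda$. We put
\[
V=\Lambda_\RR\cap\delta^\perp .
\]
For $i\le5$ the class $F_i=E_i-K$ is an isotropic vector of $\Lambda$. We have $F_i\cdot\alpha_0=0$ for $i=1,2,3$, and $F_i\cdot\alpha_0=-1$ for $i=4,5$.

Let $\varepsilon=\frac12(E_6-E_7+E_8-E_9)$. The reflection $\sigma$ in
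\[
f+g-E_4-E_5-E_6-E_8=-(\alpha_0+\varepsilon)
\]
fixes $K,A_1,A_2,\delta$ and exchanges $\alpha_0$ with $-\varepsilon$.

\begin{lemma}\label{lem:cusp}
Let $z\in\Pos\cap V\cap\alpha_0^\perp$ with $z^2>0$. There is a primitive isotropic $F\in\Lambda\cap V\cap\alpha_0^\perp$ with $0<F\cdot z\le\sqrt{z^2}$.
\end{lemma}

\begin{proof}
The reflection $\sigma$ identifies this lattice with the orthogonal complement, in $K^\perp\cong U\oplus E_8(-1)$, of the $D_4$ root system formed by the classes $E_i-E_j$ and $\pm(f-E_i-E_j)$, where $i\ne j$ run from $6$ to $9$. Hence it is isomorphic to $U\oplus D_4(-1)$.

Among all such splittings, with isotropic bases $F,F^*\in\Pos$ of $U$, choose one that minimizes $F\cdot z$. Write $z=(F\cdot z)(F^*+v+\tau F)$ with $v\in D_4\otimes\RR$. The covering radius of $D_4$ is $1$, so there is $v'\in D_4$ with $|v-v'|\le1$. The isotropic vector $F'=F^*+v'+\frac12|v'|^2F$ and $F$ give another such splitting, and
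\[
F\cdot z\le F'\cdot z=\frac{F\cdot z}{2}\left(|v-v'|^2+\frac{z^2}{(F\cdot z)^2}\right).
\]
Therefore $(F\cdot z)^2\le z^2$.
\end{proof}

\section{A special blow-up of the quadric}\label{sec:special}

This section is devoted to the following result.

\begin{theorem}\label{thm:special}
There is a blow-up $X_0$ of $\PP^1\times\PP^1$ at nine distinct points such that:
\begin{enumerate}
\item $\Gamma,A_1,A_2$ are the strict transforms of the lines $y=0$, $x=0$, $x=\infty$;
\item the projection to $V$ of every other irreducible curve belongs to $\Pos$.
\end{enumerate}
\end{theorem}

Fix an algebraically closed field $k$ of characteristic zero and of the cardinality of $\CC$, with a surjective valuation $\nu\colon k^*\to\RR$. We construct $X_0$ over $k((t))$. This suffices, because the algebraic closure of $k((t))$ is isomorphic to $\CC$.

\subsection{The degeneration}\label{ss:deg}
Call \emph{square} the union of the lines $x=0,\infty$ and $y=0,\infty$. A \emph{configuration} is a collection of points
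\begin{gather*}
p_i=(x_i,t\eta_i)\quad(i=1,2,3),\qquad p_i=(x_i,(t\zeta_i)^{-1})\quad(i=4,5),\\
p_i=(0,y_i)\quad(i=6,7),\qquad p_i=(\infty,y_i)\quad(i=8,9),
\end{gather*}
with $x_i,y_i\in k[[t]]^*$ and $\eta_i,\zeta_i\in k[[t]]$. In the formulas below, the same letters denote the residues in $k$. For $v\in\Lambda$, with $n_i=v\cdot E_i$, put
\[
\varphi(v)=\frac{x_1^{n_1}x_2^{n_2}x_3^{n_3}\,y_8^{n_8}y_9^{n_9}}{x_4^{n_4}x_5^{n_5}\,y_6^{n_6}y_7^{n_7}}\in k^*.
\]
The restriction of $\varphi$ to $\Lambda\cap\alpha_0^\perp$ is the \emph{period} of the configuration. We say that the configuration is \emph{admissible} if its period is injective. Then the nine points are distinct modulo $t$, and on the central fibre of the blow-up the period computes the restriction of line bundles to the strict transform of the square. In particular, no curve of the central fibre is disjoint from this cycle.

Let $\ell(x)=w_1x^{-1}+w_0+w_2x$ be determined by $\ell(x_i)=\eta_i$ for $i=1,2,3$, and set
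\[
a=\frac{w_1}{x_4x_5y_6y_7},\qquad b=\frac{w_2}{y_8y_9},\qquad T=\frac{\zeta_4-\zeta_5}{x_4-x_5}+a-b.
\]
If $abT\ne0$, we define $h=\nu(ab/T^2)$, and we define $\psi\in\Lambda_\RR$ by
\begin{equation}\label{eq:psi}
\psi\cdot v=\nu(\varphi(v))+(v\cdot\Gamma)\,\nu(\theta),\qquad\text{where}\quad \theta^2=\frac{w_1^2\,y_8y_9}{w_2^2\,y_6y_7}.
\end{equation}
Equivalently, $\psi$ is the valuation of the period on $\alpha_0^\perp$, and $\psi\cdot\alpha_0=\nu(b/a)$.

A curve of bidegree $(2,2)$ through $p_6,\dots,p_9$ that reduces to the square has an equation $tP(x,y)=1$, where $P$ is a Laurent polynomial with exponents in $\{-1,0,1\}$. Modulo $t$, the coefficients of $y^{-1}$ and of $y$ in $P$ have the form
\begin{equation}\label{eq:coeff}
q_1x^{-1}+q_0+q_2x\qquad\text{and}\qquad \frac{q_1}{y_6y_7}x^{-1}+q_0'+\frac{q_2}{y_8y_9}x.
\end{equation}
They give $\eta$ and $\zeta$ as functions of $x$ along the curve, near $y=0$ and $y=\infty$ respectively.

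The only curve of bidegree $(2,2)$ through the reductions of the points $p_i$, $i\ne4$, is the square. So there is a unique curve $B$ of bidegree $(2,2)$ through these eight points, and it has $(q_1,q_2)=(w_1,w_2)$. If $ab\ne0$, the closure of $B$ is regular at the four corners of the square. In that case $B$ is a smooth curve of genus one with reduction of type $I_4$, and therefore
\begin{equation}\label{eq:nef}
ab\ne0\quad\Longrightarrow\quad F_4\text{ is nef.}
\end{equation}

\subsection{Changing the configuration}
Let $X_0$ be the blow-up of an admissible configuration. A \emph{model} of $X_0$ is an admissible configuration together with an isomorphism of its blow-up with $X_0$ that preserves $\{A_1,A_2\}$. We transport the period and the vectors $\alpha_0,F_i,\psi$ of a model to $X_0$, and we write $\alpha$ for the image of $\alpha_0$. Thus all models are compared inside the same space $\Lambda_\RR$. In the rest of this section, orthogonal complements are taken in $\Lambda_\RR$.

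Given a model, let $W_\alpha$ be generated by the reflections in its seven classes
\[
E_2-E_3,\ \ E_1-E_2,\ \ f-E_1-E_4,\ \ E_4-E_5,\ \ g-E_6-E_8,\ \ E_6-E_7,\ \ E_8-E_9,
\]
which form a basis of $\alpha^\perp$. Deleting the first node from their diagram leaves $\widetilde D_5$, while deleting any other node leaves a diagram of finite type. Hence $W_\alpha$ acts on the hyperbolic space of $\alpha^\perp$ with a fundamental simplex of finite volume, whose only ideal vertex is $F_3$. In particular $W_\alpha$ is transitive on the primitive isotropic vectors of $\Lambda\cap\alpha^\perp\cap\Pos$.

\begin{lemma}\label{lem:elem}
Let a model with $T\neq0$ be given.
\begin{enumerate}
\item For every $w\in W_\alpha$ there is a model with the same $\alpha$, the same period and the same $(a:b:T)$, in which $F_i$ is replaced by $w(F_i)$.
\item There is a model with the same $\alpha$, with the inverse period, and with $(a:b:T)$ replaced by $(b:a:-T)$. It replaces $(\psi,h)$, when defined, by $(-\psi,h)$.
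\end{enumerate}
\end{lemma}

\begin{proof}
(1) The five transpositions clearly preserve $a,b,T$.

The reflection in $g-E_6-E_8$ is realized by $x\mapsto x(y-y_8)/(y-y_6)$. It exchanges $y_6$ and $y_8$, multiplies $x_1,x_2,x_3,w_1$ by $y_8/y_6$, divides $w_2$ by $y_8/y_6$, and fixes $x_4,x_5,\zeta_4,\zeta_5$.

For $f-E_1-E_4$, first move $p_1$ to $y=0$ and $p_4$ to $y=\infty$ by a projectivity in $y$ that is the identity modulo $t$. This only adds one constant to the $\eta_i$ and another to the $\zeta_i$. Then apply $y\mapsto y(x-x_4)/(x-x_1)$. This exchanges $x_1$ and $x_4$, multiplies $\ell$ by $(x-x_4)/(x-x_1)$, multiplies $y_6,y_7$ by $x_4/x_1$, and multiplies $\zeta_5$ by $(x_5-x_1)/(x_5-x_4)$.

In both cases $a,b,T$ are unchanged. By admissibility, both maps induce isomorphisms of the central fibres preserving each side of the square, so they preserve the period.

(2) Apply $x\mapsto1/x$ and exchange the labels $6,7$ with $8,9$.
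\end{proof}

\begin{corollary}\label{cor:wall}
If a model has $abT\ne0$, then every class in $\Pos\cap\alpha^\perp$ is nef on $X_0$.
\end{corollary}

\begin{proof}
By \eqref{eq:nef} and Lemma \ref{lem:elem}, the classes $w(F_4)=w(F_4-\alpha)+\alpha$ are nef for all $w\in W_\alpha$. The vector $F_4-\alpha\in\alpha^\perp$ has square $1$, and $W_\alpha$ has finite covolume. So the rays of these classes accumulate at every isotropic ray of $\Pos\cap\alpha^\perp$.
\end{proof}

To change $\alpha$ we use Bertini involutions.

\begin{lemma}\label{lem:bertini}
Let a model with $T\ne0$ be given.
\begin{enumerate}
\item If $\zeta_4\ne\zeta_5$, there is a model with $\alpha'=-\alpha$, with the same period, and with
\[
(a':b':T')=(b+T:a-T:T).
\]
\item Let $\alpha'=-\alpha-2F_3$. Suppose that $abT\ne0$, that $\psi\cdot(\alpha+F_3)\ne0$, and that $\psi\cdot v\ne0$ for every non-zero $v\in\Lambda\cap\alpha'^\perp$. Then there is a model with this $\alpha'$, with $a'b'T'\neq0$, and with the same $\psi$ and $h$.
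\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{i,j\}=\{1,2\}$ in case (1) and $\{i,j\}=\{3,4\}$ in case (2), and blow up the other seven points. On the central fibre, the anticanonical class has degree one on one side $S$ of the square and degree zero on the other three sides. Here $S$ is $y=0$ in case (1) and $y=\infty$ in case (2). We thus have a family of weak del Pezzo surfaces of degree one over $k[[t]]$. By \eqref{eq:coeff}, the base point $o$ of the anticanonical pencil reduces to the point of $S$ with coordinate
\[
x_o=\frac{x_4x_5y_6y_7}{x_3y_8y_9}\ \text{ in case (1)},\qquad x_o=\frac{x_1x_2y_8y_9}{x_5y_6y_7}\ \text{ in case (2)}.
\]
In case (1) we have $\varphi(F_2)=x_1/x_o$ and $\varphi(F_1)=x_2/x_o$. In case (2) we have $\varphi(F_3)=x_o/x_4$. So $p_i$ and $p_j$ are distinct from $o$ modulo $t$.

The Bertini involution \cite[\S8.8]{Do} acts on the relative anticanonical model. On a smooth member of the pencil it is $p\mapsto2o-p$. On the nodal curve that is the image of the square it is $x\mapsto x_o^2/x$. Replacing $p_i,p_j$ by their images $p_i',p_j'$ does not change the isomorphism class of the blow-up.

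By admissibility, the only $(-2)$-curves of the central fibre are the three sides other than $S$. The middle one does not lift to the generic fibre. In case (1) this is because $\zeta_4\ne\zeta_5$. In case (2) it is because $\psi\cdot(\alpha+F_3)=\nu(x_1x_2w_2/w_1)$ is non-zero, which gives $\eta_1\ne\eta_2$. So the only $(-2)$-curves of the generic fibre are $A_1$ and $A_2$, and the isomorphism acts on $\Lambda$ by the usual formula
\[
\beta(v)=-v+2(v\cdot F_i)F_j+2(v\cdot F_j)F_i .
\]
In both cases $\beta(\alpha)=\alpha'$. It remains to compute the new invariants.

\emph{Case} (1). We have $x_i'=x_o^2/x_i$ for $i=1,2$, so the new monomial $\varphi'$ is $\varphi\circ(-\beta)$. Hence the new configuration is admissible, and its period, transported to $X_0$, is the inverse of the old one. Put $\widehat T=y_8y_9T$. By \eqref{eq:coeff}, the members of the pencil that reduce to the square satisfy
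\[
\eta=\ell(x)+\widehat T(x-x_3)+s\,\frac{(x-x_3)(x-x_o)}{x},\qquad s\in k.
\]
The member through $p_i$ has $s=-\widehat Tx_i/(x_i-x_o)$. Evaluating at $x_i'$ gives $\eta_i'=\ell'(x_i')$, where
\[
\ell'(x)=\ell(x)+\widehat T\,\frac{(x-x_3)(x+x_o)}{x}.
\]
Therefore the new invariants are $(a-T,\,b+T,\,-T)$. We conclude by Lemma \ref{lem:elem}(2).

\emph{Case} (2). We have $x_4'=x_o^2/x_4$. The member of the pencil through $p_3$ is the curve $B$ of Section \ref{ss:deg}. Near $y=\infty$, the member through $p_4$ differs from $B$ by the term $s(x-x_5)(x-x_o)/x$ in $\zeta$, for some $s\in k$. Thus $T=s(x_4-x_o)/x_4$.

To find $x_3'$, consider the involutions $p\mapsto\mathfrak d-p$ of $B$, with $\deg\mathfrak d=2$, that preserve the components $y=0$ and $y=\infty$ of its regular model. They act on these components by $x\mapsto c_0/x$ and $x\mapsto c_\infty/x$. Two of them differ by a translation in the identity component of the N\'eron model. Such a translation multiplies $x$ by inverse constants on the two components, because the involution defined by the projection to $x$ exchanges the components and inverts translations. So $c_0c_\infty$ does not depend on $\mathfrak d$. For the involution defined by the projection to $y$, formula \eqref{eq:coeff} gives $c_0c_\infty=\theta^2$. For the Bertini involution $c_\infty=x_o^2$. Hence
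\[
x_3'=\frac{\theta^2}{x_o^2x_3}.
\]
Since $\psi\cdot F_3=\nu(x_o/x_4)$ and $\psi\cdot F_4=\nu(x_3x_o/\theta)$, we obtain
\[
\nu(\varphi'(v))+(v\cdot\Gamma)\nu(\theta)=-\psi\cdot\beta(v)\qquad(v\in\Lambda).
\]
By the hypothesis on $\Lambda\cap\alpha'^\perp$, the new configuration is admissible. As $p_3'\in B$, we have $\ell'=\ell$ and $\theta'=\theta$, so the new $\psi$, transported to $X_0$, is $-\psi$. The new values of $a,b,T$ are
\[
a\,\frac{x_4^2}{x_o^2},\qquad b,\qquad s\,\frac{x_4'-x_o}{x_4'}=-T\,\frac{x_4}{x_o}.
\]
So $h$ is unchanged, and we conclude again by Lemma \ref{lem:elem}(2).
\end{proof}

\subsection{Iterating the Bertini involutions}
Choose $\Phi\in\Pos\cap\alpha_0^\perp$ with $\Phi^2>0$, whose coordinates in a rational basis of $\alpha_0^\perp$ are linearly independent over $\QQ$. Choose constants $x_i,y_i\in k^*$ such that $\nu(\varphi(v))=\Phi\cdot v$ on $\Lambda\cap\alpha_0^\perp$, and take
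\[
\eta_1=\eta_2=\eta_3=0,\qquad \zeta_4=1,\qquad\zeta_5=0 .
\]
From now on $X_0$ is the blow-up of this admissible configuration. It satisfies part (1) of Theorem \ref{thm:special}, and it has $(a:b:T)=(0:0:1)$. We will show that the moves of Lemma \ref{lem:bertini} can be iterated indefinitely, with no cancellation in $b+T$ or $a-T$.

Call \emph{wall} a vector of square $-1$ in $\pm\alpha_0+2\Lambda$. The product of two walls is an odd integer. So the corresponding hyperplanes of the hyperbolic space of $\Lambda_\RR$ are equal or disjoint, and they divide it into \emph{chambers}. We say that a wall $\alpha$ \emph{bounds} a chamber if its hyperplane lies in the boundary of the chamber and $v\cdot\alpha<0$ on the chamber. If two distinct walls $\alpha,\gamma$ bound the same chamber, their positive half-spaces are disjoint, so that
\begin{equation}\label{eq:walls}
\alpha\cdot\gamma\ge1,\qquad -(\alpha+\gamma)\in\Pos\setminus\{0\}.
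\end{equation}

A model with $abT\ne0$ is \emph{good} with respect to a wall $\gamma$ if there is an injective linear map $M\colon\alpha_0^\perp\to\Lambda_\RR$, defined over $\QQ$, such that:
\begin{itemize}
\item[(G1)] $\alpha$ and $\gamma$, which may be equal, bound the same chamber;
\item[(G2)] $\psi=M(\Phi)$ lies in the interior of $\Pos$, and $h=-\psi\cdot\gamma$;
\item[(G3)] $v\cdot\gamma\ge0$ for every $v\in\Pos\cap\im M$.
\end{itemize}
Applying Lemma \ref{lem:bertini}(1) to the initial configuration gives a model with $\alpha=-\alpha_0$, $(a:b:T)=(1:-1:1)$, $\psi=\Phi$ and $h=0$. It is good with respect to $\gamma=-\alpha_0$, with $M$ the inclusion.

\begin{lemma}\label{lem:good}
Suppose that there is a good model with walls $(\alpha,\gamma)$.
\begin{enumerate}
\item For every primitive isotropic $F\in\Lambda\cap\alpha^\perp\cap\Pos$, there is a good model with walls $(-\alpha-2F,\gamma)$.
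\item If $\alpha\ne\gamma$, there is a good model with walls $(-\alpha,-\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:elem}(1) we may assume that $F=F_3$. The hyperplanes of $\alpha$ and $\alpha'=-\alpha-2F$ are tangent at the ideal point $F$, and their positive half-spaces are disjoint. A wall separating them would be $\pm(\alpha+\tau F)$ with $0<\tau<2$. This is impossible, because $F_4\cdot(\alpha+\tau F)=\tau-1$, whereas $F_4$ has odd product with every wall. So $\alpha'$ bounds the same chamber as $\alpha$ and $\gamma$.

Suppose that $\psi\cdot v=0$ for a non-zero rational vector $v$. Then $v^2<0$, and $\im M=v^\perp$ by the choice of $\Phi$. By (G3), the hyperplane $v^\perp$ does not meet the chamber. This excludes $v=\alpha+F$, whose hyperplane separates those of $\alpha$ and $\alpha'$. It also excludes $v\in\alpha'^\perp$, whose hyperplane crosses that of $\alpha'$. So Lemma \ref{lem:bertini}(2) applies, and the new model is good with the same $M$.

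(2) Put $\mu=\nu(a/T)$ and $\mu'=\nu(b/T)$, so that $h=\mu+\mu'$ and $\psi\cdot\alpha=\mu'-\mu$. By (G2), (G3) and \eqref{eq:walls},
\[
\mu=-\tfrac12\,\psi\cdot(\alpha+\gamma)>0,\qquad \mu'=-\psi\cdot\gamma-\mu<0.
\]
Thus $\nu(b)<\nu(T)<\nu(a)$. In particular $T+b-a\ne0$, that is $\zeta_4\ne\zeta_5$, and Lemma \ref{lem:bertini}(1) applies. The new model has $\nu(a'/T')=\mu'$ and $\nu(b'/T')=0$. So $h'=\mu'=\psi'\cdot\alpha$. Since the period is unchanged,
\[
\psi'=\psi-\mu\alpha=R(\psi),\qquad\text{where}\quad R(v)=v+\tfrac12\big(v\cdot(\alpha+\gamma)\big)\alpha.
\]
The vector $\psi'$ lies between $\psi$ and its projection to $\alpha^\perp$, so it is in the interior of $\Pos$. With $\kappa=\alpha\cdot\gamma$ we have $\det R=(1+\kappa)/2\ne0$. Hence (G1) and (G2) hold for $\gamma'=-\alpha$ and $M'=R\circ M$.

Suppose that (G3) fails. As $\psi'\cdot\alpha<0$, the space $\im M'\cap\alpha^\perp$ then meets the interior of $\Pos$, and so it is spanned by its isotropic vectors. The hyperplanes of $\alpha$ and $\gamma$ are disjoint, so one of these vectors, say $\xi\in\Pos$, has $\xi\cdot\gamma<0$. Put
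\[
u=\frac{1+\kappa}{\xi\cdot\gamma}\,\xi-\alpha .
\]
Then $u\cdot\alpha=u\cdot\gamma=1$, so $R(u)$ is a multiple of $\xi$, and therefore $u\in\im M$. Moreover $u^2=-1$, $(u+\gamma)^2=0$ and $(u+\gamma)\cdot\xi<0$, so $-(u+\gamma)\in\Pos$. For $s$ slightly smaller than $\psi\cdot u$, the vector $v=\psi+su$ belongs to $\Pos\cap\im M$ and has $v\cdot u>0$. Then $v\cdot\gamma<0$, which contradicts (G3) for the original model.
\end{proof}

\subsection{Proof of Theorem \ref{thm:special}}
Let $C\ne\Gamma,A_1,A_2$ be an irreducible curve, and let $C'$ be its projection to $V$. If a good model has $\alpha\in V$, then Corollary \ref{cor:wall} shows that
\begin{equation}\label{eq:z}
\text{the projection $z$ of $C'$ to $\alpha^\perp$ belongs to $\Pos$.}
\end{equation}
This applies to $\alpha=-\alpha_0$, so it is enough to prove that $C'^2\ge0$.

Suppose that $C'^2<0$. By \eqref{eq:adj} we have $K\cdot C\ge0$, hence $C\cdot\alpha_0\ge0$. So the first good model satisfies
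\begin{equation}\label{eq:state}
\alpha\in V,\qquad C\cdot\alpha\le0,\qquad C\cdot\gamma\le0.
\end{equation}
We modify it by Lemma \ref{lem:good}, always with $F\in V$, so as to preserve \eqref{eq:state}. The reflection in $\alpha+F$ preserves $\Lambda$, $V$ and $\Pos$, and sends $\alpha$ to $-\alpha-2F$. So Lemma \ref{lem:cusp} holds for every $\alpha$ that occurs.

Write $C'=z+j\alpha$, where $j=-C\cdot\alpha\in\frac12\ZZ_{\ge0}$. By \eqref{eq:z} we have $0\le z^2<j^2$.

If $z^2>0$, Lemma \ref{lem:cusp} gives $F$ with $0<F\cdot z<j$. The wall $\alpha'=-\alpha-2F$ has
\[
|C\cdot\alpha'|=|j-2F\cdot z|<j .
\]
We pass to $(\alpha',\gamma)$. If $C\cdot\alpha'>0$, then $\alpha'\ne\gamma$, and we pass further to $(-\alpha',-\alpha')$. In both cases \eqref{eq:state} holds and $j$ has decreased.

After finitely many steps we therefore have $z^2=0$. Write $z=nF$, with $n\ge0$ and $F\in\Lambda\cap V\cap\alpha^\perp\cap\Pos$ primitive isotropic. Then $C\cdot(-\alpha-2F)=j>0$, and the same two moves lead to the wall $\alpha+2F$. They leave $j$ unchanged and replace $z$ by $(n-2j)F$. Repeating this, we contradict \eqref{eq:z}. \qed

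\section{Linear systems on the quadric with nine points}\label{sec:quadric}

We now prove the following theorem.

\begin{theorem}\label{thm:quadric}
Let $X$ be the blow-up of $\PP^1\times\PP^1$ at nine very general points. Let $D=d_1f+d_2g-\sum m_iE_i$ be an effective class such that $D\cdot E\ge0$ for every $(-1)$-curve $E$. If $(*_{d_2})$ holds, then $h^0(D)=\chi(D)$.
\end{theorem}

\begin{corollary}\label{cor:plane}
The SHGH Conjecture holds for $\LL_{2,d}(m_0,m_1,\dots,m_9)$ whenever $m_1,\dots,m_9$ satisfy $(*_{d-m_0})$.
\end{corollary}

\begin{proof}
We may assume that the system is non-empty. If it meets a $(-1)$-curve negatively, removing the corresponding multiple of the curve and contracting it reduces the statement to the known case of nine points. Otherwise, pass to the quadric by \eqref{eq:plane}, using the point of multiplicity $m_0$ and a second point whose index is not in $I$. This gives a class with $d_2=d-m_0$ to which the theorem applies.
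\end{proof}

\subsection{The limit linear system}
Regard the surface $X_0$ of Theorem \ref{thm:special} as a complex surface, and let $Y$ be the blow-up of its eight points other than $p_3$. The strict transform $\rho\subset Y$ of $y=0$ is a $(-2)$-curve. Put $\tilde\rho=\rho+\frac12(A_1+A_2)$, so that $\tilde\rho\cdot A_i=0$ and $\tilde\rho\cdot\rho=-1$. We move $p_3=(x_3,0)$ off $\rho$ by setting $p_3(\tau)=(x_3,\tau)$.

\begin{lemma}\label{lem:collision}
Let $L$ be a line bundle on $Y$, and let $s_\tau\in H^0(Y,L)$ depend holomorphically on $\tau$, with $s_0\ne0$. If $s_\tau$ has multiplicity at least $m$ at $p_3(\tau)$ for all small $\tau$, then
\[
\ord_\rho(s_0)\ge m-L\cdot\tilde\rho .
\]
\end{lemma}

\begin{proof}
Let $\pi$ contract the chain $A_1,\rho,A_2$. The resulting singularity is the quotient of $\CC^2$ by $(u,v)\mapsto(\mathrm iu,-\mathrm iv)$. The sections $s_\tau$ correspond to semi-invariant germs $\phi_\tau(u,v)$, depending holomorphically on $\tau$.

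Away from $A_1\cup A_2$, the functions $u^2/v^2$ and $uv$ are coordinates on $Y$ along $\rho$, and $\rho$ is given by $uv=0$. So $\ord_\rho$ is half of the multiplicity at the origin of $\CC^2$. If $Z$ is the divisor of $s_0$, the coefficient of $\rho$ in $\pi^*\pi_*Z$ is $\ord_\rho(s_0)+L\cdot\tilde\rho$. We must therefore show that $\phi_0$ has multiplicity at least $2m$ at the origin.

Put $\tau=r^2$. The point $p_3(\tau)$ lifts to the four points
\[
\pm r(u_0,v_0)+O(r^2),\qquad \pm r(\mathrm iu_0,-\mathrm iv_0)+O(r^2),\qquad u_0v_0\ne0 .
\]
The lowest order form of $\phi_{r^2}(u,v)$ in the variables $u,v,r$ defines a plane curve with multiplicity at least $m$ at the four vertices of a parallelogram. Intersecting it with a general conic through these vertices, we see that its degree is at least $2m$. Setting $r=0$ gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quadric}}
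Put $c=K\cdot D$. By Theorem \ref{thm:harb} we may assume that $c\ge0$.

\emph{Step 1: normalization.} We may take $I=\{6,7,8,9\}$. For $i\in I$, the reflection in $f-E_i-E_5$ changes the sign of $2m_i-d_2$ and fixes the other three such numbers. By Section \ref{ss:cremona} we may thus assume that
\[
(2m_i-d_2)_{i\in I}=(1,1,1,-1)\quad\text{or}\quad(2,0,0,0).
\]
In both cases $D\cdot\varepsilon=\frac12$. After applying the reflection $\sigma$ of Section \ref{ss:lattice}, we have
\begin{equation}\label{eq:normal}
D\cdot A_1=-1,\qquad D\cdot A_2=0,\qquad D\cdot\alpha_0=-\tfrac12,\qquad D\cdot\delta=\pm\tfrac12 .
\end{equation}

\emph{Step 2: specialization.} Write $D=L-m_3E_3$, with $L$ a class on $Y$. By semicontinuity, for $\tau\ne0$ the sections of $L$ with multiplicity at least $m_3$ at $p_3(\tau)$ form a space of dimension at least $h^0(X,D)$. The limit of these spaces is contained in $H^0(X_0,D)$. We have
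\[
m_3-L\cdot\tilde\rho=-D\cdot(\alpha_0-K)=c+\tfrac12 .
\]
By Lemma \ref{lem:collision}, the limit sections vanish along $\Gamma$ to order at least $c+1$. So
\begin{equation}\label{eq:semi}
1\le h^0(X,D)\le h^0(X_0,G),\qquad\text{where}\quad G=D-(c+1)\Gamma .
\end{equation}
Define a $\QQ$-divisor $N$ by
\begin{equation}\label{eq:N}
K+N=G+\tfrac12(G\cdot A_1)A_1+\tfrac12(G\cdot A_2)A_2 .
\end{equation}
Its class is $D+cK-(c+1)\alpha_0-\frac12A_1$. From \eqref{eq:normal} we find that $N\in\Lambda_\RR$ and
\[
N\cdot\alpha_0=c+\tfrac12,\qquad N\cdot\delta=\pm\tfrac12,\qquad N^2=D^2-c+\tfrac12=2\chi(D)-\tfrac32 .
\]
Let $N'$ be the projection of $N$ to $V$. Then $N'^2=2\chi(D)-\frac54$.

\emph{Step 3: $\chi(D)\ge1$.} The vector $N'$ is also the projection to $V$ of the effective class $G$. The curves $A_i$ project to $0$, and $\Gamma$ projects to $\alpha_0$. By Theorem \ref{thm:special} we can write $N'=P+n\alpha_0$, with $P\in\Pos$ and $n\ge0$. Since $N'\cdot\alpha_0>0$, we have $n<P\cdot\alpha_0$. So $N'$ lies between $P$ and its projection $P+(P\cdot\alpha_0)\alpha_0$ to $\alpha_0^\perp$, and hence $N'\in\Pos$. It follows that $\chi(D)\ge1$. Consequently
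\[
N'^2\ge\tfrac34,\qquad N^2\ge\tfrac12,\qquad N\in\Pos .
\]

\emph{Step 4: $N$ is nef.} We have $N\cdot A_i=0$ and $N\cdot\Gamma>0$. Suppose that $N\cdot C<0$ for some other irreducible curve $C$. Let $\overline C$ and $C'$ be its projections to $\Lambda_\RR$ and to $V$, and put $\lambda=|C\cdot\delta|$. By Theorem \ref{thm:special}, $C'\in\Pos$. If $\overline C{}^2\ge0$, then $\overline C\in\Pos$ and $N\cdot C\ge0$. So $\omega=-\overline C{}^2$ is positive, and \eqref{eq:adj} gives
\[
\omega=2-\tfrac12(C\cdot A_1)^2-\tfrac12(C\cdot A_2)^2\in\{2,\tfrac32,1\}.
\]
The class $\delta+\frac12(A_1+A_2)$ is integral. Hence $\lambda\in\frac12+\ZZ$ if $\omega=\frac32$, and $\lambda\in\ZZ$ otherwise. Now $C'^2=\lambda^2-\omega\ge0$, and the Hodge index inequality gives
\[
0>N\cdot C\ge N'\cdot C'-\tfrac12\lambda\ge\sqrt{\tfrac34(\lambda^2-\omega)}-\tfrac12\lambda .
\]
Thus $\omega\le\lambda^2<\frac32\omega$, which forces $\omega=\lambda=1$. Since $N\cdot C\in\frac12\ZZ$, we then get $N'\cdot C'=0$, and so $C'=0$. But in this case $C\cdot A_1=C\cdot A_2=1$ and $K\cdot C\ge0$, so
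\[
C'\cdot\alpha_0=C\cdot\Gamma+K\cdot C+1>0,
\]
a contradiction.

\emph{Step 5: vanishing.} Exactly one of $G\cdot A_1=-c-2$ and $G\cdot A_2=-c-1$ is odd. So $\lceil N\rceil=N+\frac12A_j$ for one index $j$. As $N$ is nef and big, the Kawamata-Viehweg theorem \cite[Theorem 9.1.18]{La} shows that $K+\lceil N\rceil$ has no higher cohomology. Therefore
\[
h^0(X_0,K+\lceil N\rceil)=1+\tfrac12\left(N^2-\tfrac12\right)=\chi(D).
\]
Every member of $|G|$ contains $A_i$ with multiplicity at least $-\frac12G\cdot A_i$. By \eqref{eq:N}, this gives $h^0(X_0,G)\le h^0(X_0,K+\lceil N\rceil)$. Together with \eqref{eq:semi} we obtain $h^0(X,D)\le\chi(D)$. The opposite inequality follows from Riemann-Roch. \qed

\section{Proof of the Laface-Ugaglia Conjecture under condition $(*_d)$}\label{sec:LU}

Let $\LL=\LL_{3,d}(m_1,\dots,m_9)$, with $d\ge m_1\ge\dots\ge m_9\ge0$. It is \emph{Cremona reduced} if $m_1+m_2+m_3+m_4\le2d$. Let $Q$ be the quadric through the nine points. We put $h^1(\LL)=\dim(\LL)-\vdim(\LL)$ and
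\[
q(\LL)=(d+1)^2-\sum_{i=1}^9\binom{m_i+1}{2},\qquad
l(\LL)=\sum_{\substack{i<j\\ m_i+m_j\ge d+2}}\binom{m_i+m_j-d+1}{3}.
\]
The linear expected dimension is $\ldim(\LL)=\vdim(\LL)+l(\LL)$. We state the conjecture in the form of \cite[Conjecture 5.1]{BDP}.

\begin{conjecture}[Laface-Ugaglia]\label{conj:LU}
Let $\LL$ be Cremona reduced. Then $\dim(\LL)=\dim(\LL-Q)$ if $q(\LL)\le0$, and $\dim(\LL)=\ldim(\LL)$ if $q(\LL)>0$.
\end{conjecture}

\begin{theorem}\label{thm:LU}
Conjecture \ref{conj:LU} holds for every Cremona reduced system $\LL$ that satisfies $(*_d)$. More precisely, let $n$ be the least non-negative integer such that $q(\LL-nQ)>0$. Then
\[
\dim(\LL)=\ldim(\LL-nQ),\qquad h^1(\LL)=l(\LL)-\sum_{j=0}^{n-1}q(\LL-jQ).
\]
\end{theorem}

We need some elementary facts on Cremona reduced systems, and include their proofs.

\begin{lemma}\label{lem:reduced}
Let $\LL$ be Cremona reduced.
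\begin{enumerate}
\item $\LL|_Q$ meets every $(-1)$-curve of the blown-up quadric non-negatively.
\item If $m_9=0$ or $m_1=d$, then $q(\LL)>0$.
\item $h^1(\LL)\ge l(\LL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear for $E_i$, $f-E_i$ and $g-E_i$. Any other $(-1)$-curve $e_1f+e_2g-\sum n_iE_i$ meets these curves non-negatively. With $e=(e_1+e_2)/2$, it therefore has $0\le n_i\le e$ and $\sum n_i=4e-1$. Hence $\sum n_im_i\le e(m_1+\dots+m_4)\le2ed$.

(2) In both cases $m_5+\dots+m_9\le2d$, so $\sum m_i\le4d$ and $\sum_{i\ge5}m_i^2\le2dm_4$. From $\sum_{i\le4}(m_i-m_4)(d-m_i)\ge0$ we get $\sum_{i\le4}m_i^2\le2d^2-2dm_4$. Thus $\sum m_i^2\le2d^2$, and $q(\LL)\ge1$.

(3) If $m_2+m_3\ge d+2$, only pairs among the first three points contribute to $l(\LL)$. The claim then follows from the case of three points \cite{DVL}, since adding points does not decrease $h^1$. Otherwise only the pairs $(1,j)$ contribute. Put the first point at $(1:0:0:0)$. The forms with multiplicity at least $m_1$ there have degree at most $d-m_1$ in the first variable. So at the $j$-th point, the conditions given by derivatives of order greater than $d-m_1$ in that variable hold automatically, and there are $\binom{m_1+m_j-d+1}{3}$ of them.
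\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LU}]
By semicontinuity we may take the points very general. Let $J=\min(m_9,d-m_1)$. For $0\le j\le J$ put $\LL_j=\LL-jQ$ and $q_j=q(\LL_j)$. Each $\LL_j$ is Cremona reduced, satisfies $(*_{d-2j})$, and has $l(\LL_j)=l(\LL)$. Let $D_j$ be the restriction of its class to the blown-up quadric. By Lemma \ref{lem:reduced}(1) and Theorem \ref{thm:quadric},
\[
h^0(D_j)=\max(q_j,0).
\]
The differences $q_{j+1}-q_j=\sum m_i-4d-j$ are decreasing, and $q_J>0$ by Lemma \ref{lem:reduced}(2). So $n\le J$, and $q_j>0$ for $n\le j\le J$.

We claim that $h^1(\LL_J)=l(\LL)$. If $J=m_9$, this is the theorem of De Volder and Laface \cite{DVL}, by which a Cremona reduced system with at most eight points has dimension $\ldim$. If $J=d-m_1$, then $\LL_J$ consists of cones. By \eqref{eq:plane} its dimension is $h^0(D_J)=q_J$, and a direct calculation gives $q_J=\ldim(\LL_J)$.

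Now consider, on the blow-up of $\PP^3$, the restriction sequences
\[
0\to\mathcal O(\LL_{j+1})\to\mathcal O(\LL_j)\to\mathcal O_Q(D_j)\to0 .
\]
For $n\le j<J$ we have $h^1(D_j)=0$, so $h^1(\LL_j)\le h^1(\LL_{j+1})$. Together with Lemma \ref{lem:reduced}(3), this gives $\dim(\LL_n)=\ldim(\LL_n)$. For $j<n$ we have $h^0(D_j)=0$, so $\dim(\LL_j)=\dim(\LL_{j+1})$. This proves the conjecture and the first formula. The second formula follows from $\vdim(\LL_j)-\vdim(\LL_{j+1})=q_j$.
\end{proof}

\begin{remark}
For $\LL_{3,2m+1}(m^9)$ we have $q=(m+1)(8-m)/2$. For $m\ge7$ the theorem gives the dimension $\vdim(\LL_{3,15}(7^9))=60$, in agreement with \cite{BDP}.

For $\LL=\LL_{3,201}(100^4,91^2,90^3)$ we have $(q_0,q_1,q_2)=(-53,-5,42)$, so $h^1(\LL)=58$. Here $D_1$ is not effective although $D_1^2=35>0$. Its emptiness therefore cannot be detected by intersecting it with a nef class.
\end{remark}

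\subsection{Future directions}
Only the first three equalities of \eqref{eq:normal} are used in the specialization. Suppose that part (2) of Theorem \ref{thm:special} held with $\Lambda_\RR$ in place of $V$. The same argument would then prove both conjectures, for ten and nine points respectively, whenever three multiplicities are equal and a fourth differs from them by one, with no relation to the degree. Our descent does not give this, because Lemma \ref{lem:cusp} fails when $D_4$ is replaced by $D_5$. The homogeneous systems $\LL_{3,d}(m^9)$ with $d\ge2m+2$ are also not covered by Theorem \ref{thm:LU}.

\end{document}
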